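\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Equivariant minimal surfaces in $\CH^n$]{Equivariant minimal surfaces in $\CH^n$:\\
moduli and quasi-Fuchsian embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\g}[2]{\langle{#1},{#2}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
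\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend the classification of equivariant minimal surfaces in $\CH^2$, due to Loftin and McIntosh, to $\CH^n$
for every $n$, and find exactly which numerical invariants occur. For $n\geq 3$ the moduli space with given
Toledo invariant is irreducible and normal, and we identify its singular points. For every $n\geq 2$ and every
genus $g\geq 2$, each component of the $PU(n,1)$ representation variety is shown to contain quasi-Fuchsian
representations whose quotient carries a calibrated embedded minimal surface. In $\CH^2$, minimal surfaces with
$d_1$ anti-complex and $d_2$ complex points can be embedded and quasi-Fuchsian whenever $d_1+d_2<3(g-1)$, and
sometimes when $d_1+d_2>3(g-1)$, but never when $d_1+d_2>\frac{15}{4}(g-1)$.
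\end{abstract}

\maketitle

\section{Introduction}

This article describes the moduli space of equivariant minimal surfaces in complex hyperbolic space of any
dimension $n\geq 2$, and uses it to produce quasi-Fuchsian representations. Let $\Sigma$ be a closed oriented
surface of genus $g\geq 2$. Throughout we write
\[
k=2g-2,\qquad G=PU(n,1).
\]
A point $c$ of Teichm\"uller space $\caT_g$ gives a Riemann surface $\Sigma_c$ and an action of $\pi_1\Sigma$ on
the Poincar\'e disc $\caD$. A \emph{branched minimal surface} is a non-constant weakly conformal harmonic map
$f:\caD\to\CH^n$ which is equivariant for such an action and a representation $\rho:\pi_1\Sigma\to G$. We regard
$c$ as part of $f$ and set
\[
\caV=\{(\rho,f):\text{$\rho$ irreducible on $\C^{n,1}$, $f$ branched minimal}\}/G.
\]
Forgetting $f$ gives a map $R:\caV\to\caR(G)$ to the variety of conjugacy classes of reductive representations.
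The components of $\caR(G)$ are labelled by the Toledo invariant $\tau\in\frac{2}{n+1}\Z$, $|\tau|\leq k$
\cite{Xia,BraGG}, and $\caV_\tau$ will denote the corresponding part of $\caV$. Complex conjugation of $\CH^n$
reverses the sign of $\tau$, so we usually assume $\tau\geq 0$.

For $n=2$, Loftin \& McIntosh \cite{LofM} proved that the surfaces which are not $\pm$-holomorphic and have $d_1$
anti-complex and $d_2$ complex points form a connected manifold $\caV(d_1,d_2)$ of dimension $8g-8$. It is
non-empty exactly when
\begin{equation}\label{eq:LM}
2d_1+d_2<3k,\qquad d_1+2d_2<3k.
\end{equation}
On it $\tau=\frac23(d_2-d_1)$, and its immersions have normal Euler number $k-d_1-d_2$. McIntosh \cite{McI} then
found the connected components of the space of immersions for $n=2$. He also proved, for all $n$, that $\caV$ is
smooth at immersions which are not $\pm$-holomorphic. Webb \cite{Web} classified the fixed points of the
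$\C^*$-action (the Hodge bundles) for general $n$. Our first two theorems treat the whole of $\caV$.

Let $\caV_\tau(d_1,d_2)\subset\caV_\tau$ consist of the surfaces which are not $\pm$-holomorphic and whose
divisors $D_1,D_2$ of anti-complex and complex points have degrees $d_1,d_2$. Let $\caW_\tau(b)$ consist of the
holomorphic ones with branch divisor of degree $b$. For $\tau\geq 0$ these sets partition $\caV_\tau$.

\begin{thm}\label{thm:strata}
Let $n\geq 3$ and $0\leq\tau\in\frac2{n+1}\Z$.
\begin{enumerate}
\item $\caV_\tau(d_1,d_2)$ is non-empty if and only if
\begin{equation}\label{eq:range}
0\leq d_1<k-\tau,\qquad 0\leq d_2<k+\tfrac12\tau .
\end{equation}
It is then a connected complex manifold of dimension $n(n+2)(g-1)-(n-2)(d_1+d_2)$, and every triple
$(c,D_1,D_2)$ with these degrees occurs.
\item $\caW_\tau(b)$ is non-empty if and only if $\tau>0$ and $0\leq b<k-\tau$. It is then a connected complex
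manifold of dimension $(n^2+n+3)(g-1)-\frac{n+1}2\tau-(n-1)b$.
\end{enumerate}
\end{thm}

The Higgs bundles of these surfaces are characterised in Lemma \ref{lem:stab}. In contrast with the case $n=2$,
the pieces fit together into a single irreducible space.

\begin{thm}\label{thm:moduli}
Let $n\geq 3$ and $\tau\in\frac2{n+1}\Z$ with $0\leq\tau<k$. Then $\caV_\tau$ is an irreducible normal complex
space, and a local complete intersection, of dimension $n(n+2)(g-1)$. The subset $\caV_\tau(0,0)$ is open and
dense. The singular points are exactly the maps with branch points and the holomorphic immersions whose normal
bundle has a non-zero holomorphic section.

In particular, the space of unbranched immersions in $\caV$ has exactly $2(n+1)(g-1)-1$ connected components, one
for each non-maximal Toledo invariant.
\end{thm}

A problem emphasised in \cite{LofM} is to use $\caV$ to find quasi-Fuchsian (that is, faithful and convex
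cocompact) representations. We call $f$ a \emph{quasi-Fuchsian embedding} if it is an injective immersion and a
quasi-isometric embedding. Then $\rho$ is quasi-Fuchsian and $f$ embeds $\Sigma$ in $M_\rho=\CH^n/\rho$.

\begin{thm}\label{thm:qF}
Let $n\geq 2$, $c\in\caT_g$ and $\tau\in\frac2{n+1}\Z$ with $0\leq\tau\leq k$. There is a minimal quasi-Fuchsian
embedding $f$ with conformal structure $c$ and Toledo invariant $\tau$ such that:
\begin{enumerate}
\item $f$ is a smooth section of a holomorphic submersion $M_\rho\to\Sigma_c$ whose fibres are totally geodesic
copies of $\CH^{n-1}$;
\item $f$ is calibrated, and every other $\rho$-equivariant branched minimal surface has larger area.
\end{enumerate}
When $0<\tau<k$ the representation is irreducible. In particular, in every genus, every connected component of
$\caR(PU(n,1))$ contains quasi-Fuchsian representations.
\end{thm}

For $n=2$, Goldman, Kapovich \& Leeb \cite{GolKL} realised all $\tau\in2\Z$. Some fractional values were found by
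Anan'in, Grossi \& Gusevskii \cite{AnaGG}. Bronstein \cite{Bro} obtained $|\tau|=k-\frac23d$ when $g$ is large
compared with $d$. The gradient estimate behind Theorem \ref{thm:qF} adapts a method of Filip \cite{Fil}, which
was developed by Zhang \cite{Zha} and by Li \& Zhang \cite{LiZ}. The last paper constructs quasi-isometric
embeddings of every non-maximal Toledo invariant for the rank two groups $PU(2,q)$, $q\geq2$. When $n=2$ or
$\tau\in2\Z$ our Higgs bundles are direct summands of polystable bundles of their type. In those cases the
quasi-isometry assertion should be regarded as implicit in their work.

For $n\geq 3$ it follows that every component of the space of immersions contains quasi-Fuchsian embeddings
(Corollary \ref{cor:image}). For $n=2$ this fails.

\begin{thm}\label{thm:plane}
Let $n=2$.
\begin{enumerate}
\item If $d_1+d_2<3(g-1)$ then $\caV(d_1,d_2)$ contains a quasi-Fuchsian embedding.
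\item For infinitely many $g$, some $\caV(d_1,d_2)$ with $d_1+d_2>3(g-1)$ contains a quasi-Fuchsian embedding.
\item If $d_1+d_2>\frac{15}4(g-1)$ then no pair in $\caV(d_1,d_2)$ has $\rho$ discrete and faithful. Non-empty
components of this kind exist for all $g\geq 6$.
\end{enumerate}
\end{thm}

Part (1) implies that the quasi-Fuchsian representations with Toledo invariant $\tau$ form at least
$\lceil\frac34(k-|\tau|)\rceil$ connected components (Corollary \ref{cor:components}). The surfaces in part (2)
have self-intersection number less than $1-g$, which is the value for a totally geodesic complex curve. We do not
know exactly which pairs with $3(g-1)\leq d_1+d_2\leq\frac{15}4(g-1)$ are realised by quasi-Fuchsian embeddings.
Nor do we prove that $M_\rho$ is a disc bundle when $d_1d_2\neq0$.

Theorems \ref{thm:strata}, \ref{thm:qF} and \ref{thm:plane} are proved in \S\ref{sec:Higgs}, \S\ref{sec:Hodge}
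and \S\ref{sec:plane} respectively. In \S\ref{sec:moduli} we prove Theorem \ref{thm:moduli} and answer the
question in \cite{LofM} about the dimension of the image of $R$ on each $\caV(d_1,d_2)$. For other recent work on
the map $R$ see \cite{BisGK,ColTW}.

\section{Higgs bundles for minimal surfaces in $\CH^n$.}\label{sec:Higgs}

\subsection{Conventions.}
We follow \cite[\S2]{LofM} and \cite[\S2]{McI}. The space $\CH^n$ of negative lines in $\C^{n,1}$ has holomorphic
sectional curvature $-4$, distance function $d$ and K\"ahler form $\omega$, and
$\tau=\frac2\pi\int_\Sigma f^*\omega$. A $G$-Higgs bundle on $\Sigma_c$ has a unique representative
$E=V\oplus1$, where $V$ has rank $n$. Its Higgs field $\Phi$ has components
\[
\Phi_1:K^{-1}\to V,\qquad \Phi_2:V\to K .
\]
Writing $\mu$ for slope, we have $\mu(E)=\deg V/(n+1)=-\tau/2$.

By non-abelian Hodge theory \cite{Cor,Sim,BraGG}, polystable Higgs bundles correspond to reductive
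representations with an equivariant harmonic map $f$, and stable ones to irreducible representations. Stability
may be tested on the $\Phi$-invariant sub-bundles of the form $V'$ or $V'\oplus1$ with $V'\subset V$
\cite{BraGG}. The fields $\Phi_1,\Phi_2$ are the two components of $\partial f$. The map $f$ is holomorphic when
$\Phi_2=0$, anti-holomorphic when $\Phi_1=0$, and weakly conformal when $\Phi_2\Phi_1=0$. If $\Phi_j\neq0$ we
write $D_j$ for its divisor of zeroes.

Suppose $f$ is weakly conformal. In a local coordinate $z$ put $Z=\partial/\partial z$, $\phi_j=\Phi_j(Z)$,
$\lambda_j=|\phi_j|^2$ and $\gamma_j=\lambda_j|dz|^2$. Let $v_j$ be the area form of $\gamma_j$. The induced
metric is $\gamma=\gamma_1+\gamma_2$, and $f^*\omega=v_1-v_2$.

Put $\phi=\phi_1+\phi_2$. For a local holomorphic section $s$ of $\End E$, the Bochner formula and Hitchin's
equation give
\[
|s|^2Z\bar Z\log|s|^2\geq|[s,\phi^*]|^2-|[s,\phi]|^2,
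\]
with equality if the line spanned by $s$ is parallel. Take $s=\phi_j$ and use $\phi_2\phi_1=0$. Away from the
zeroes of $\lambda_j$ we obtain
\begin{equation}\label{eq:Toda}
Z\bar Z\log\lambda_1\geq2\lambda_1-\lambda_2,\qquad Z\bar Z\log\lambda_2\geq2\lambda_2-\lambda_1 .
\end{equation}

\subsection{Stability.}
Let $L_1\subset V$ be the saturation of the image of $\Phi_1$, and set $Q=V/L_1$ and $S=\ker\Phi_2$. As usual
$\mu_{\max}$ is the largest slope of a non-zero sub-bundle and $\mu_{\min}$ is the smallest slope of a non-zero
quotient bundle.

\begin{lem}\label{lem:stab}
The points of $\caV_\tau$ over $c$ correspond bijectively to the isomorphism classes of triples
$(V,\Phi_1,\Phi_2)$ with $\deg V=-\frac{n+1}2\tau$, $L_1\subset S$ and
\begin{equation}\label{eq:stab}
\mu_{\max}(S)<-\tfrac12\tau<\mu_{\min}(Q).
\end{equation}
\end{lem}
\begin{proof}
The inclusion says $\Phi_2\Phi_1=0$. A sub-bundle $V'\subset V$ is $\Phi$-invariant when $V'\subset S$, and
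$V'\oplus1$ is $\Phi$-invariant when $V'\supset L_1$. Stability asks for $\mu(V')<\mu(E)$ in the first case and
$\mu(V/V')>\mu(E)$ in the second.
\end{proof}

To decide when \eqref{eq:stab} can be met we use two standard facts (see, e.g., \cite[\S3]{GarHS}). Both hold for
families of curves. Write $\chi(F,F')=\dim\Hom(F,F')-\dim\Ext^1(F,F')$.
\begin{itemize}
\item[(a)] The stack of coherent sheaves of rank $r$ and given degree on $\Sigma_c$ is smooth and irreducible of
dimension $r^2(g-1)$. For $r>0$ its general point is a semistable bundle.
\item[(b)] The stack of extensions $0\to F'\to F\to F''\to0$ is smooth over the stack of pairs $(F',F'')$, with
irreducible fibres of dimension $-\chi(F'',F')$.
\end{itemize}
The next lemma is an easy case of Lange's conjecture, which was proved in general by Russo \& Teixidor i Bigas
\cite{RusT}.

\begin{lem}\label{lem:Lange}
Let $L$ be a line bundle of degree $l$, and let $m\geq1$ and $w$ be integers. There is an extension
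$0\to L\to A\to W\to0$, with $W$ semistable of rank $m$ and degree $w$, for which
$\mu_{\max}(A)=\max\{l,\mu(A)\}$.
\end{lem}
\begin{proof}
If $l\geq w/m$ take the direct sum. Otherwise $l<\mu(A)<w/m$, and we show that $A$ is semistable when $W$ and the
extension class are general.

Let $F\subset A$ be a sub-bundle of rank $r$ and degree $e$ with $e/r>\mu(A)$. It cannot contain $L$, because
every quotient bundle of $W$ has slope greater than $\mu(A)$. So $F$ injects into $W$, which leaves finitely many
possibilities for $(r,e)$. The extension class lies in the kernel of the surjection
$\Ext^1(W,L)\to\Ext^1(F,L)$, and this kernel has codimension at least $-\chi(F,L)>e-rl$.

By (a) and (b), the stack of all pairs $F\subset W$ has dimension $m^2(g-1)+\chi(F,W/F)$. So for general $W$ the
subsheaves $F$ form a family of dimension at most $\chi(F,W/F)\leq rw-me$. Finally, $e/r>(w+l)/(m+1)$ is
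equivalent to $rw-me<e-rl$. A general class therefore lies in none of these kernels.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strata}.}
(1) Here $L_1=K^{-1}(D_1)$, and $\Phi_2$ identifies $V/S$ with $L_2=K(-D_2)$. Hence a triple with
$\Phi_2\Phi_1=0$ is the same as a choice of $D_1,D_2$, a bundle $W$ of rank $n-2$ and degree $\deg V-d_1+d_2$,
and two extensions
\[
0\to L_1\to S\to W\to0,\qquad 0\to S\to V\to L_2\to0 .
\]
Condition \eqref{eq:stab} requires $\deg L_1$ and $\mu(S)$ to be less than $-\tau/2$, and $\deg L_2$ and $\mu(Q)$
to be greater than $-\tau/2$. In this order, these say
\begin{equation}\label{eq:four}
d_1<k-\tfrac12\tau,\quad d_2<k+\tau,\quad d_2<k+\tfrac12\tau,\quad d_1<k-\tau .
\end{equation}
For $\tau\geq0$ they are equivalent to \eqref{eq:range}.

Conversely, assume \eqref{eq:four} and fix any $(c,D_1,D_2)$. By (a) and (b) the remaining data form a smooth
irreducible stack of dimension
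\[
(n-2)^2(g-1)-\chi(W,L_1)-\chi(L_2,S)=(n-1)^2(g-1)+(n-1)(2k-d_1-d_2).
\]
Each inequality in \eqref{eq:stab} defines an open substack. The first is non-empty: take $S\supset L_1$ from
Lemma \ref{lem:Lange} and $V=S\oplus L_2$. So is the second: take $Q^*\supset L_2^{-1}$ from the same lemma and
$V=L_1\oplus Q$. By irreducibility the two substacks meet, and their intersection is connected.

Now let $(c,D_1,D_2)$ vary over its parameter space, a connected manifold of dimension $3g-3+d_1+d_2$. Stable
objects have no automorphisms, since an automorphism of a stable Higgs bundle is a scalar and ours are the
identity on the summand $1$. In any family of our data, $D_j$ is the zero scheme of $\Phi_j$, so the Higgs bundles
determine the data. The stable locus is therefore a connected complex manifold, injectively immersed in the moduli
space of Higgs bundles over $\caT_g$. Adding the two dimensions gives the stated formula.

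(2) Now $S=V$ and $\deg L_1=b-k$. The necessary conditions $\mu(V)<-\tau/2<\mu(Q)$ say that $\tau>0$ and
$b<k-\tau$. They imply $\deg L_1<-\tau/2$, so the extension $0\to L_1\to V\to Q\to0$ given by Lemma
\ref{lem:Lange} satisfies \eqref{eq:stab}. As before we obtain a connected manifold, of dimension
\[
3g-3+b+(n-1)^2(g-1)-\chi(Q,L_1)=(n^2+n+3)(g-1)+\deg V-(n-1)b.
\]
This completes the proof.\qed

\section{Surfaces of Hodge type.}\label{sec:Hodge}

\begin{defn}
A branched minimal surface is of \emph{Hodge type} if its polystable Higgs bundle has an orthogonal holomorphic
splitting $V=L_1\oplus U$, where $\Phi_1\neq0$ and $L_1=K^{-1}(D_1)$ is as above.
\end{defn}

Any holomorphic splitting of this form makes $U\oplus1\oplus L_1$ a Hodge bundle, so the harmonic metric can be
chosen to make it orthogonal \cite{Sim}. Then $L_1$ is parallel and the first inequality in \eqref{eq:Toda} is an
equality. When $n=2$ and $\Phi_2\neq0$ both are equalities. In that case the conjugate map $\bar f$ is also of
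Hodge type, with $\gamma_1$ and $\gamma_2$ interchanged.

\subsection{A family of complex hyperplanes.}
Over $\caD$, twisting by a unitary line bundle makes $E$ into the flat bundle $\caD\times\C^{n,1}$. Let $f_0,f_1$
be local sections of the lines corresponding to $1$ and $L_1$, with $\g{f_0}{f_0}=-1$ and $\g{f_1}{f_1}=1$. Thus
$f=[f_0]$. The Chern connexion preserves $L_1$, $\Phi$ kills it, and the adjoint of $\Phi$ maps it to $1$. So
\begin{equation}\label{eq:df1}
df_1=\alpha f_1+\bar\theta f_0,
\end{equation}
where $\alpha$ is an imaginary $1$-form and $\theta$ is a $(1,0)$-form with $|\theta|^2=\gamma_1$. For
$x\in\caD$ let $H_x\subset\CH^n$ be the complex hyperplane given by $f_1(x)^\perp$. It contains $f(x)$.

\begin{lem}\label{lem:flow}
Fix $p\in\CH^n$ and set $s(x)=d(p,H_x)$. Let $O\subset\caD$ be a domain on which $\gamma_1>0$, with length metric
$d_{\gamma_1}$. Let $B\subset O$ be a domain such that for each $x\in B$ the closed ball of radius $s(x)$ about
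$x$ in $O$ is compact. Then there is a point $x_0\in O$ with $s(x_0)=0$ and
\[
d_{\gamma_1}(x,x_0)\leq s(x)\quad\text{for all }x\in B .
\]
\end{lem}
\begin{proof}
Write $p=[v]$ with $\g vv=-1$, and put $a=\g v{f_1}$ and $b=\g v{f_0}$. Then $|a|=\sinh s$. Since the Hermitian
form is positive on $U$ we have $|b|^2\geq1+|a|^2=\cosh^2s$. By \eqref{eq:df1},
\begin{equation}\label{eq:da}
da=-\alpha a+b\,\theta .
\end{equation}
So the zeroes of $a$ in $O$ are non-degenerate, and hence isolated. Elsewhere $d|a|$ has $\gamma_1$-norm $|b|$,
which gives $|ds|_{\gamma_1}\geq1$.

Follow the flow of $-\nabla s/|\nabla s|^2$ from $x\in B$. It has speed at most one and decreases $s$ at unit
rate. By the compactness hypothesis it exists until time $s(x)$ and converges to a zero $e(x)$ of $s$, with
$d_{\gamma_1}(x,e(x))\leq s(x)$.

It remains to show that $e$ is locally constant. Choose $\varepsilon>0$ so that no other zero lies within
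$2\varepsilon$ of $e(x)$. By continuous dependence on initial conditions, the flow from any $x'$ close to $x$
reaches a point within $\varepsilon$ of $e(x)$ at which $s<\varepsilon$. The rest of that flow line has length
less than $\varepsilon$, so $e(x')=e(x)$.
\end{proof}

\begin{thm}\label{thm:calibrated}
Let $f$ be of Hodge type with $D_1=0$. Then
\begin{equation}\label{eq:biLip}
\tfrac1{\sqrt2}\,d_\gamma(x,y)\leq d(f(x),f(y))\leq d_\gamma(x,y)\quad\text{for all }x,y\in\caD,
\end{equation}
so $f$ is a quasi-Fuchsian embedding. It has properties {\rm(1)} and {\rm(2)} of Theorem \ref{thm:qF}, and
$M_\rho$ is diffeomorphic to the total space of $U$.
\end{thm}
\begin{proof}
The ratio $\lambda_2/\lambda_1$ is a smooth function on $\Sigma$. Where it is positive,
$Z\bar Z\log(\lambda_2/\lambda_1)\geq3(\lambda_2-\lambda_1)$. The maximum principle gives $\gamma_2\leq\gamma_1$,
so $\gamma\leq2\gamma_1$.

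Since $\gamma_1$ is complete, Lemma \ref{lem:flow} applies with $B=O=\caD$. It shows that each $p\in\CH^n$ lies on
$H_x$ for exactly one $x=\varpi(p)$. The map $\varpi:\CH^n\to\caD$ is equivariant and $\varpi\circ f$ is the
identity. Taking $p=f(y)$ in the lemma gives
\[
d_{\gamma_1}(x,y)\leq d(f(y),H_x)\leq d(f(y),f(x)),
\]
which proves \eqref{eq:biLip}.

By \eqref{eq:da} and the implicit function theorem, $\varpi$ is smooth. Differentiating
$\g v{f_1\circ\varpi}=0$ gives
\begin{equation}\label{eq:dpi}
b\,\varpi^*\theta=-\g{dv}{f_1},\qquad |b|=\cosh r,\quad\text{where }r(p)=d(p,f(\varpi(p))).
\end{equation}
The form $\g{dv}{f_1}$ is the complex linear coordinate along a unit normal to $H_{\varpi(p)}$. So $\varpi$ is a
holomorphic submersion with fibres $H_x$. This proves (1), and the exponential maps of the fibres identify
$M_\rho$ with $U$.

Write $\omega=\omega_1+\omega'$, where $\omega_1$ is the part normal to the fibres and $\omega'$ is the part
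tangent to them. Put $t=\cosh^{-2}r\in(0,1]$. By \eqref{eq:dpi} we have $\varpi^*v_1=t\omega_1$. The form
\[
\Omega=2\varpi^*v_1-\omega=t(\omega_1-\omega')+(1-t)(-\omega_1-\omega')
\]
is closed and $\rho$-invariant. Each of $\pm\omega_1-\omega'$ is the fundamental form of an orthogonal almost
complex structure, so by Wirtinger's inequality $\Omega$ is a calibration. Also
$f^*\Omega=2v_1-(v_1-v_2)$ is the area form of $\gamma$. Thus $f$ is calibrated, and minimises area among all
equivariant maps.

Suppose $F$ is an equivariant branched minimal surface with the same area. Then $F$ is calibrated too. Where
$r\circ F>0$ its tangent planes are calibrated by both of $\pm\omega_1-\omega'$. They are therefore complex lines
on which $\omega_1$ vanishes, so they are tangent to the fibres. If this happened on a non-empty open set then, by
analyticity, $F(\caD)$ would lie in a single $H_x$, contrary to equivariance. Hence $F=f\circ(\varpi\circ F)$. Now
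$\varpi\circ F$ induces a weakly conformal map of $\Sigma$, with isolated branch points, which is homotopic to the
identity. This is an isomorphism of marked Riemann surfaces, so $F$ and $f$ are the same minimal surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qF}]
We need a polystable Higgs bundle with $V=K^{-1}\oplus U$ and $\deg V=-\frac{n+1}2\tau$, which is stable if
$0<\tau<k$. For $\tau=0$ take $U=K\oplus1^{\oplus(n-2)}$, with $\Phi_2$ the projection to $K$. For $\tau=k$ take
$U=(K^{-1/2})^{\oplus(n-1)}$ and $\Phi_2=0$. These are the totally geodesic examples.

Let $0<\tau<k$. If $n=2$ take $U=K(-D_2)$ with $d_2=\frac32\tau$, which satisfies \eqref{eq:LM}. If $n\geq3$,
apply Lemma \ref{lem:Lange} with $L=K^{-1}$, $m=n-2$ and $w=\frac{n+1}2\tau$, and dualise. This gives
\[
0\to W\to U\stackrel{\Phi_2}{\longrightarrow}K\to0
\]
with $W$ and $U$ semistable. Now $S=K^{-1}\oplus W$, and its summands have slopes $-k$ and
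$-\frac{n+1}{2(n-2)}\tau$, both less than $-\tau/2$. Also $Q=U$, and $\mu(U)>-\tau/2$ because $\tau<k$. So
\eqref{eq:stab} holds.
\end{proof}

\subsection{A local criterion.}
When $D_1\neq0$ the metric $\gamma_1$ degenerates, but Lemma \ref{lem:flow} still gives local information.

\begin{lem}\label{lem:local}
Let $f$ be an immersion of Hodge type, and suppose $\gamma\leq\Lambda^2\gamma_1$ on the $\gamma$-ball of radius
$(\Lambda+1)r$ about $y$. Then $d_\gamma(x,y)\leq\Lambda\,d(f(x),f(y))$ whenever $d_\gamma(x,y)<r$. When $n=2$
the same holds with $\gamma_2$ in place of $\gamma_1$.
\end{lem}
\begin{proof}
Let $O$ be this ball, let $B$ be the concentric ball of radius $r$, and take $p=f(y)$. On $B$ we have
$s(x)\leq d(f(x),f(y))<r$, which gives the compactness required by Lemma \ref{lem:flow}. Since $s(y)=0$ that
lemma has $x_0=y$, and so $d_\gamma(x,y)\leq\Lambda s(x)$. For the last statement use $\bar f$.
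\end{proof}

\begin{lem}\label{lem:global}
For each $\Lambda\geq1$ there is $r(\Lambda)>0$ with the following property. Let $f:\caD\to\CH^n$ be any
equivariant immersion, with induced metric $\gamma$. Suppose that whenever $0<d_\gamma(x,y)<r(\Lambda)$,
\[
f(x)\neq f(y)\quad\text{and}\quad d_\gamma(x,y)\leq\Lambda\big(d(f(x),f(y))+1\big).
\]
Then $f$ is a quasi-Fuchsian embedding.
\end{lem}
\begin{proof}
In a Gromov hyperbolic space, a path which is quasi-geodesic on all intervals of a sufficiently large fixed length
is globally quasi-geodesic, with uniform constants \cite[Ch.~3]{CooDP}. Apply this to the images of minimising
$\gamma$-geodesics. If $r(\Lambda)$ is large we get $d_\gamma(x,y)\leq\Lambda'(d(f(x),f(y))+1)$ for all $x,y$,
where $\Lambda'$ depends only on $\Lambda$. Increasing $r(\Lambda)$ beyond $\Lambda'$ gives injectivity.
\end{proof}

\section{Quasi-Fuchsian embeddings in $\CH^2$.}\label{sec:plane}

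In this section $n=2$. By \cite{LofM}, disjoint divisors $D_1,D_2$ satisfying \eqref{eq:LM} determine an immersion
of Hodge type, with $V=K^{-1}(D_1)\oplus K(-D_2)$. Let $\sigma$ be a conformal metric on $\Sigma_c$ with Laplacian
$\Delta$ and curvature $\kappa\in[-\kappa_0,-1]$, and write $\gamma_j=\frac14e^{w_j}\sigma$. Equality in
\eqref{eq:Toda} becomes
\begin{equation}\label{eq:w}
\Delta w_1=2e^{w_1}-e^{w_2}+2\kappa,\qquad \Delta w_2=2e^{w_2}-e^{w_1}+2\kappa .
\end{equation}
The function $w_j$ has \emph{logarithmic poles on $D_j$}: it is smooth off $D_j$, and near a point of multiplicity
$m$ it differs from $m\log|z|^2$ by a smooth function. Evaluating \eqref{eq:w} at the maximum of
$\max\{w_1,w_2\}$ gives
\begin{equation}\label{eq:upper}
e^{w_1},\,e^{w_2}\leq2\kappa_0 .
\end{equation}

\subsection{The range $d_1+d_2<3(g-1)$.}
We place $D_1$ and $D_2$ on opposite sides of long necks. This is an analytic counterpart of the gluing
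construction in \cite{GolKL}.

\begin{lem}\label{lem:barrier}
There is a constant $R_0$, depending only on $\kappa_0$, with the following property. Suppose that for $j=1,2$
there is a function $\psi_j\leq0$ on $\Sigma$, with logarithmic poles on a divisor $D_j'\geq D_j$, which satisfies
\begin{equation}\label{eq:sub}
\Delta\psi_j\geq2e^{\psi_j}-3
\end{equation}
off $D_j'$. If the supports of $\psi_1$ and $\psi_2$ are at $\sigma$-distance at least $R_0$, then $f$ is a
quasi-Fuchsian embedding.
\end{lem}
\begin{proof}
First, $\Delta\psi_1\geq2e^{\psi_1}-e^{\psi_2}+2\kappa$. On $\supp\psi_1$ this follows from \eqref{eq:sub},
because $\psi_2=0$ there. Elsewhere the left side is zero and the right side is not positive. Put
$Y_j=e^{\psi_j}-e^{w_j}$, so that $\Delta(\psi_1-w_1)\geq2Y_1-Y_2$. Integrate this over
$\{\psi_1-w_1>\varepsilon\}$ and let $\varepsilon$ decrease to $0$ through regular values. We obtain
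$2\int Y_1^+\leq\int Y_2^+$. By symmetry $2\int Y_2^+\leq\int Y_1^+$. So both integrals vanish and
$w_j\geq\psi_j$.

Set $\Lambda^2=1+2\kappa_0$. Off $\supp\psi_j$ we have $w_j\geq0$, and so $\gamma\leq\Lambda^2\gamma_j$ by
\eqref{eq:upper}. Also $\gamma\geq\sigma/4$ everywhere. If $R_0>4(\Lambda+1)r(\Lambda)$, every $\gamma$-ball in
$\caD$ of radius $(\Lambda+1)r(\Lambda)$ misses the preimage of one of the two supports. Now apply Lemmas
\ref{lem:local} and \ref{lem:global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(1)]
By Theorem \ref{thm:calibrated} and conjugation we may assume $d_1,d_2\geq1$. Choose $d_j'\geq d_j$ with
$d_1'+d_2'=3g-4$. After interchanging the indices if necessary, $d_1'\not\equiv2\pmod 3$. Then
$m_1=\lceil2d_1'/3\rceil$ and $m_2=k-m_1$ satisfy
\[
2d_1'\leq3m_1,\qquad 2d_2'<3m_2 .
\]
Let $X_j$ be a connected oriented complete surface of curvature $-1$ and area $2\pi m_j$ with $p$ cusps, where
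$p=1$ if the $m_j$ are odd and $p=2$ if they are even. Each cusp has metric $dt^2+e^{-2t}d\vartheta^2$, with
$t\geq0$ and $\vartheta\in\R/\Z$. Choose divisors $D_j\leq D_j'$ on $X_j$ of degrees $d_j,d_j'$.

\smallskip\noindent\emph{Step 1: potentials on $X_j$.}
Suppose $\nu\geq0$ satisfies $0<4\pi d_j'-p\nu<6\pi m_j$. Choose a compactly supported smooth function $h$ with
integral $4\pi d_j'-p\nu$ and with $0\leq h\leq3-2\varepsilon$ for some $\varepsilon>0$. In a cusp, $e^t$ equals
$-\frac1{2\pi}\log|z|$ for a holomorphic coordinate $z$ at the puncture. Solving Poisson's equation on the
compactification of $X_j$ therefore gives a function $\varphi$ with logarithmic poles on $D_j'$, such that
$\Delta\varphi=-h$ and $\varphi-\nu e^t$ extends harmonically over each puncture. Subtract a constant so that
$e^\varphi\leq\varepsilon$ on $\supp h$, and so that $\varphi\leq0$ everywhere if $\nu=0$.

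In each cusp, multiply $\varphi-\nu e^t$ by a fixed cut-off function of $t/T_0$ which passes from $1$ to $0$ on
$T_0\leq t\leq2T_0$. This changes the Laplacian by $O(1/T_0)$. For large $T_0$ the new function $\varphi_j$
equals $\nu e^t$ far out in the cusps, and $\Delta\varphi_j\geq-1$ off $\supp h$. Consequently, for any constant
$C\geq0$, the function $\varphi_j-C$ satisfies \eqref{eq:sub} wherever it is non-positive.

\smallskip\noindent\emph{Step 2: the closed surface.}
Fix a smooth even function $\varrho>0$ on $\R$ with $\varrho''\geq\varrho$ and $\varrho(s)=e^{|s|}$ for
$|s|\geq1$. A multiple of a mollification of $e^{|s|}$ will do. Put $\kappa_0=\max\varrho''/\varrho$. For large
$T$, truncate the cusps at $t=T$ and glue $X_1$ to $X_2$ to obtain a closed oriented surface of genus $g$. On each
neck use the coordinate $s$ which equals $t-T$ on $X_1$ and $T-t$ on $X_2$, and the metric
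\[
\sigma=ds^2+e^{-2T}\varrho(s)^2d\vartheta^2 .
\]
This agrees with the original metrics for $|s|\geq1$ and has curvature in $[-\kappa_0,-1]$. Let $c$ be its
conformal class.

\smallskip\noindent\emph{Step 3: the functions $\psi_j$.}
On $X_2$ use Step 1 with $\nu=0$, and let $\psi_2$ be $\varphi_2$ extended by zero. Choose $t_1>R_0$ so that
$\psi_2$ vanishes for $t\geq t_1-R_0$. Let $\eta$ be a cut-off function on the necks which equals $1$ from the
$X_1$ end up to the circles $t=t_1+1$ of $X_2$, and then decreases to $0$ at the circles $t=t_1$. We take its
profile to be independent of $T$.

On $X_1$ use Step 1 with a small $\nu>0$. Continue $\varphi_1$ along each neck as a function of $s$ by solving
\[
e^{-T}\varrho\,\frac{d\varphi_1}{ds}=\nu\eta .
\]
The continuation is harmonic except on the part $t_1\leq t\leq t_1+1$ of $X_2$, where its Laplacian is
$\nu e^t\,d\eta/ds$. Fix $\nu$, independently of $T$, so that this is at least $-1$.

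The continuation is non-decreasing in $s$. It ends at the same constant $C_T\geq\nu e^{T-1}$ on each neck. So for
large $T$ the function $\psi_1=\varphi_1-C_T$, extended by zero, is non-positive, and it satisfies \eqref{eq:sub}.
The supports of $\psi_1$ and $\psi_2$ are at distance at least $R_0$, so Lemma \ref{lem:barrier} applies.
\end{proof}

\begin{cor}\label{cor:components}
The quasi-Fuchsian representations in $\caR(PU(2,1))$ with Toledo invariant $\tau$ form at least
$\lceil\frac34(k-|\tau|)\rceil$ connected components.
\end{cor}
\begin{proof}
Along a compact path $\rho_t$ of quasi-Fuchsian representations the orbit maps are uniformly quasi-isometric
\cite{GuiW}. So $\pi_1\Sigma$ acts freely and properly on $[0,1]\times\CH^2$, and the manifolds $M_{\rho_t}$ are
the slices of the quotient. By cobordism invariance, the self-intersection number of the generator of
$H_2(M_{\rho_t};\Z)$ is constant. For a quasi-Fuchsian embedding in $\caV(d_1,d_2)$ this number is $k-d_1-d_2$.
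There are $\lceil\frac34(k-|\tau|)\rceil$ pairs with $d_2-d_1=\frac32\tau$ and $d_1+d_2<3(g-1)$.
\end{proof}

\subsection{Examples with $d_1+d_2>3(g-1)$.}
These examples are nearly anti-holomorphic away from a sparse set of complex points. Near each complex point they
are approximated by the following model. Write $d_\caD$ for the distance of the metric $|dz|^2/(1-|z|^2)^2$ on the
unit disc.

\begin{lem}\label{lem:model}
Let $\lambda_1$ and $\lambda_2/|z|^2$ be smooth, positive, radial functions on the unit disc. Suppose that
equality holds in \eqref{eq:Toda} and that
\begin{equation}\label{eq:model}
\int\lambda_1\leq\frac\pi6,\qquad \frac{4|z|^2}{(1-|z|^4)^2}\leq\lambda_2\leq\frac2{(1-|z|^2)^2}.
\end{equation}
Let $F$ be the minimal immersion obtained by integrating the flat connexion of Hodge type with these data. Then
$F$ is injective, and $d(F(z),F(z'))\geq d_\caD(z,z')-C$ for some constant $C$.
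\end{lem}
\begin{proof}
Let $e_1,e_0,e_2$ be an orthonormal basis of $\C^{2,1}$ spanning $L_1,1,U$ at $z=0$. By \eqref{eq:df1} the curve
$[f_1]$ is anti-holomorphic. Rotations of the disc preserve the data, so they are induced by isometries which are
diagonal in this basis. The affine coordinates of $[f_1]$ are therefore monomials in $\bar z$. Their degrees are
fixed by the orders of vanishing of $\lambda_1$ and $\lambda_2$. After adjusting phases, $[f_1]$ is spanned by
\[
\xi=e_1+a\bar ze_0+b\bar z^3e_2,\qquad a,b>0 .
\]
Put $x=|z|^2$, $P(x)=\g\xi\xi=1-a^2x+b^2x^3$ and $m=-xP'/P$. Then $\lambda_1=-Z\bar Z\log P=m'(x)$. So $\pi m(x)$
is the integral of $\lambda_1$ over $|z|^2<x$, and $0<m\leq\frac16$ for $0<x<1$. In particular $P(1)>0$.

The line $F$ is spanned by the component of $\bar Z\xi$ orthogonal to $\xi$. This is $\bar Z\xi+(m/\bar z)\xi$,
and it has squared norm $-P\lambda_1$. In the ball model we find
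\[
F=(F_1,F_2)=\frac{1}{a(1+m)}\Big(\frac mx\,z,\ b(3+m)\bar z^2\Big),\qquad
1-|F|^2=\frac{P\lambda_1}{a^2(1+m)^2}.
\]
Thus $F$ extends smoothly to the closed disc. Orthogonality to $\xi$ reads
\[
\frac{|F_1|^2}m+\frac{|F_2|^2}{3+m}=\frac1{1+m},
\]
so $|F_1|^2\leq\frac17$. The function $\log(\lambda_1^2\lambda_2P^3/x)$ is radial and harmonic, and hence
constant. By \eqref{eq:model} it follows that $\lambda_1$, and therefore $1-|F|^2$, is comparable to $1-x$.

The function $d(F,F(0))^2$ is radial and strictly subharmonic, so $|F|$ increases strictly with $|z|$. Since
$\arg F_1=\arg z$, the map $F$ is injective on the closed disc.

Consider $J=1-F(z)\cdot\overline{F(z')}$. By injectivity, it vanishes only when $z=z'$ lies on the unit circle.
Its real part is at least $\frac12(2-|F(z)|^2-|F(z')|^2)$. If $\vartheta=\arg(z/z')$, its imaginary part is
\[
|F_2(z)F_2(z')|\sin2\vartheta-|F_1(z)F_1(z')|\sin\vartheta .
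\]
Near the zeroes of $J$ this has modulus at least $|\vartheta|$, because $2|F_2|^2-|F_1|^2\geq\frac{11}7$ on the
unit circle. By compactness, $|J|\geq\varepsilon|1-z\bar z'|$ everywhere for some $\varepsilon>0$. The lemma now
follows from
\[
\cosh^2d(F(z),F(z'))=\frac{|J|^2}{(1-|F(z)|^2)(1-|F(z')|^2)}
\]
and the corresponding formula for $d_\caD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(2)]
For $N\geq9$ let $\zeta:\Sigma_c\to\CP^1$ be a Galois cover, of degree $I$, branched over $0,1,\infty$ with
ramification indices $N,4N,4N$. It is given by a torsion-free normal subgroup of finite index in the triangle
group. Taking reduced preimages, set
\[
D_1=(3N-6)\,\zeta^{-1}\{1,\infty\},\qquad D_2=\zeta^{-1}(0).
\]
Then $k=I(1-\frac3{2N})$, $d_1=I(\frac32-\frac3N)$ and $d_2=I/N$. So \eqref{eq:LM} holds, and
\[
d_1+d_2=3(g-1)+\frac I{4N}.
\]
Also $g\to\infty$ as $N\to\infty$. We show that the immersion $f_N$ of Hodge type with these divisors is a
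quasi-Fuchsian embedding for infinitely many $N$. Below, $C$ denotes various positive constants independent of $N$.

By uniqueness of the harmonic metric, $f_N$ is equivariant for the whole triangle group, and
$\gamma_j=l_j|d\zeta|^2$ descends to $\CP^1$. Divided by $2\pi$, the cone angles at $0,1,\infty$ are
\[
\Big(\frac1N,\frac{3N-5}{4N},\frac{3N-5}{4N}\Big)\ \text{ for }\gamma_1,\qquad
\Big(\frac2N,\frac1{4N},\frac1{4N}\Big)\ \text{ for }\gamma_2 .
\]

\smallskip\noindent\emph{Step 1: a lower bound for $\gamma_2$.}
The curvature of $\gamma_2$ is at least $-4$. Let $\sigma_0=l_0|d\zeta|^2$ be the metric of curvature $-4$ with
cone angle $\pi/2$ at each of $0,1,\infty$. The ratio $\sigma_0/\gamma_2$ tends to zero at these points, so
$\gamma_2\geq\sigma_0$ by the maximum principle.

For a constant $b\geq1$, define a coordinate $z$ about a point of $D_2$ by $\zeta=bz^N$. The region
$|\zeta|\leq\frac12$ corresponds to the disc $B_N=\{|z|\leq(2b)^{-1/N}\}$, and these discs exhaust the unit disc.
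The metric
\[
\sigma_1=\frac{4|z|^2|dz|^2}{(1-|z|^4)^2}\leq\frac{|d\zeta|^2}{4|\zeta|^2\log^2(b/|\zeta|)}
\]
has curvature $-4$. Fix $b$, independently of $N$, so that $\sigma_1\leq\sigma_0$ on $|\zeta|=\frac12$. The ratio
$\sigma_1/\gamma_2$ is smooth and positive on $B_N$, so the maximum principle gives
\begin{equation}\label{eq:lower}
\gamma_2\geq\sigma_1\quad\text{on }B_N .
\end{equation}

\smallskip\noindent\emph{Step 2: $\gamma_1$ does not degenerate near $D_2$.}
Put $\beta=\frac32-\frac9{4N}$ and define $u$ by
\[
l_1^2l_2=|\zeta|^{8/N-6}|\zeta-1|^{2\beta-6}e^u .
\]
The cone angles show that $u$ is continuous on $\C$, with $u=\frac1N\log|\zeta|+O(1)$ at infinity. By equality in
\eqref{eq:Toda}, $u_{\zeta\bar\zeta}=3l_1$. So, up to a constant, $u$ is the logarithmic potential of a positive
measure of mass $1/N$, and
\begin{equation}\label{eq:mass}
\int_\C l_1=\frac\pi{6N}.
\end{equation}
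Let $\bar u$ be the mean of $u$ over the circle $|\zeta|=r_0=2^{-N}b$, which corresponds to $|z|=\frac12$. The
mean of $\log|\zeta-a|$ over this circle is $\log\max\{r_0,|a|\}$. For every $\zeta$ we have
$|\zeta-a|\leq(1+|\zeta|/r_0)\max\{r_0,|a|\}$. Therefore
\[
e^u\leq e^{\bar u}(1+|\zeta|/r_0)^{1/N}\leq2e^{\bar u}(1+|\zeta|)^{1/N}.
\]
Set $A=N^3e^{\bar u/2}$. In the coordinate $z$ on $B_N$,
\begin{equation}\label{eq:z}
\lambda_1^2\lambda_2=N^6b^{8/N}|z|^2|\zeta-1|^{2\beta-6}e^u .
\end{equation}
With \eqref{eq:lower} this gives $\lambda_1\leq CA$ on $B_N$. So the region $|\zeta|\leq\frac12$ contributes at
most $CA/N$ to \eqref{eq:mass}. For $|\zeta|\geq\frac12$ we have
\[
l_1\leq CAN^{-3}|\zeta|^{9/(2N)-3}|\zeta-1|^{\beta-3}l_0^{-1/2}.
\]
Uniformly in $N\geq9$, the factor multiplying $CAN^{-3}$ is $O(|\zeta-1|^{-1})$ near $1$ and $O(|\zeta|^{-3})$
near $\infty$. So this region contributes at most $CA/N^3$. Now \eqref{eq:mass} gives $A\geq1/C$. By
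\eqref{eq:z}, the mean of $\log(\lambda_1^2\lambda_2)$ over $|z|=\frac12$ is bounded below.

\smallskip\noindent\emph{Step 3: the limit.}
Apply \eqref{eq:upper} with $\sigma$ the hyperbolic metric. By the Schwarz lemma, $\gamma_1$ and $\gamma_2$ are at
most twice the complete metric of curvature $-4$ on the interior of $B_N$. So on each compact subset of the unit
disc the functions $\log\lambda_1$ and $\log(\lambda_2/|z|^2)$ have uniformly bounded Laplacians for large $N$.
The first is bounded above and the second is bounded below. By Step 2 both have bounded mean over
$|z|=\frac12$. By Harnack's inequality and elliptic estimates, a subsequence converges smoothly on compact sets.

The limit is radial, since the $N$-th term is invariant under rotation through $2\pi/N$. It satisfies
\eqref{eq:model}, by \eqref{eq:lower}, \eqref{eq:mass} and the upper bound just given. The flat connexions
converge too. So, after ambient isometries, $f_N$ converges smoothly on compact sets to a map $F$ as in Lemma
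\ref{lem:model}.

\smallskip\noindent\emph{Step 4: conclusion.}
On $|z|=\frac12$ we have $\gamma_1\leq C\gamma_2$. Since
$Z\bar Z\log(\lambda_1/\lambda_2)=3(\lambda_1-\lambda_2)$, the maximum principle extends this bound to the
complement of the discs $|z|<\frac12$ about the points of $D_2$. Fix $\Lambda$, independently of $N$, so that
$\gamma\leq\Lambda^2\gamma_2$ on that complement and
\[
2d_\caD(z,z')+1\leq\Lambda\big(d(F(z),F(z'))+1\big)\quad\text{for all }z,z'.
\]
We check the hypothesis of Lemma \ref{lem:global} at a point $y$. Consider the $\gamma$-ball of radius
$(\Lambda+1)r(\Lambda)$ about $y$. If it misses all lifts of the discs $|z|<\frac12$, we use Lemma
\ref{lem:local}. Otherwise, by symmetry, we may assume it meets a chosen one. By \eqref{eq:lower} it then lies in
a fixed compact subset of the unit $z$-disc. On that set $f_N$ converges in $C^1$ to the injective immersion $F$,
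and $d_\gamma\leq2d_\caD+o(1)$. So the hypothesis holds, at every $y$, for all large $N$ in the subsequence.
\end{proof}

\subsection{An obstruction.}
\begin{proof}[Proof of Theorem \ref{thm:plane}(3)]
Let $(\rho,f)\in\caV(d_1,d_2)$. The integral of $Z\bar Z\log\lambda_j$ over $\Sigma\setminus D_j$ is
$\pi(k-d_j)$. Adding the inequalities \eqref{eq:Toda} gives, as in \cite[\S3]{LofM},
\[
\Area_\gamma(\Sigma)\leq\pi(4(g-1)-d_1-d_2).
\]
Suppose $\rho$ is discrete and faithful. Its orbits have $O(e^{4r})$ points in balls of radius $r$, since this is
the volume growth of $\CH^2$. For a smooth metric $\sigma$ and $\varepsilon>0$, the map $f$ is $1$-Lipschitz with
respect to $\gamma+\varepsilon\sigma$. So that metric has volume entropy $h\leq4$.

Katok's inequality \cite{Kat,BesCG} states that $h^2\Area\geq4\pi(g-1)$ for every Riemannian metric on $\Sigma$.
Letting $\varepsilon\to0$ gives $\Area_\gamma(\Sigma)\geq\frac\pi4(g-1)$, and hence
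$d_1+d_2\leq\frac{15}4(g-1)$. The pair $(d_1,d_2)=(k,k-1)$ satisfies \eqref{eq:LM}, and it violates this bound
when $g\geq6$.
\end{proof}

\section{Moduli.}\label{sec:moduli}

\subsection{The structure of $\caV_\tau$.}
Let $\caH_\tau\to\caT_g$ be the universal moduli space of stable $G$-Higgs bundles with Toledo invariant $\tau$
(see \cite{AleC} and \cite[\S2]{McI}). It is a complex manifold of dimension $n(n+2)(g-1)+3g-3$. The quadratic
differential $q=\Phi_2\Phi_1$ is a holomorphic section of a vector bundle of rank $3g-3$ over $\caH_\tau$. As a
complex space, $\caV_\tau$ is the zero locus of $q$.

\begin{lem}\label{lem:dq}
Let $\tau\geq0$. At a point of $\caV_\tau$ the differential $dq$ fails to be surjective exactly when $f$ has a
branch point, or $f$ is a holomorphic immersion with $H^0(Q)\neq0$.
\end{lem}
\begin{proof}
At a branch point both $\Phi_j$ vanish, and therefore so does every first variation of $q$. Since $K^2$ has no
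base points, $dq$ is not onto.

Suppose $f$ is an immersion which is not holomorphic. Then $dq$ is onto by \cite[\S3]{McI}, and we recall the
reason. The tangent space to the fibre of $\caH_\tau$ surjects onto the space of sections of the cokernel sheaf of
$\operatorname{ad}\Phi:\End V\to K\otimes(V\oplus V^*)$. The map
$(\dot\Phi_1,\dot\Phi_2)\mapsto\Phi_2\dot\Phi_1+\dot\Phi_2\Phi_1$ takes this sheaf onto $K^2$, and is an
isomorphism where neither $\Phi_j$ vanishes. Its kernel is therefore torsion, so it is onto on global sections.

Finally, let $f$ be a holomorphic immersion, so that $Q$ is its normal bundle. As $\Phi_2=0$, the image of $dq$
consists of the products $\dot\Phi_2\Phi_1$ with $\dot\Phi_2\in H^0(KV^*)$. By \eqref{eq:stab} we have
$\mu_{\max}(V)<0$, so $H^1(KV^*)=H^0(V)^*=0$. The exact sequence
\[
0\to KQ^*\to KV^*\to K^2\to0
\]
now identifies the cokernel of $dq$ with $H^1(KQ^*)=H^0(Q)^*$.
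\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Every irreducible component of the zero locus of $q$ has dimension at least $\delta=n(n+2)(g-1)$. By Theorem
\ref{thm:strata}, $\caV_\tau$ is the union of finitely many strata, and
\begin{align*}
\delta-\dim\caV_\tau(d_1,d_2)&=(n-2)(d_1+d_2),\\
\delta-\dim\caW_\tau(b)&=(n-3)(g-1)+\tfrac{n+1}2\tau+(n-1)b,
\end{align*}
where $\tau>0$ in the second line. These numbers are positive except for $\caV_\tau(0,0)$, which is therefore
dense. It is also open and connected, and it consists of smooth points by Lemma \ref{lem:dq}. So $\caV_\tau$ is an
irreducible local complete intersection of dimension $\delta$. Its singular points are those at which $dq$ is not
onto, and Lemma \ref{lem:dq} identifies them.

By Serre's criterion, normality follows if the singular set has codimension at least two. A map with a branch
point has either $d_1,d_2\geq1$ or $b\geq1$, and these strata have codimension at least two.

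On $\caW_\tau(0)$ the bundle $Q$ has rank $n-1$ and degree less than $k\leq(n-1)(g-1)$. Some bundle of this rank
and degree has no sections, for instance a sum of general line bundles of degree at most $g-1$. The condition
$H^0(Q)=0$ therefore defines a non-empty open part of the irreducible stack of extensions of $Q$ by $K^{-1}$, and
this meets the stable locus. So the singular points in $\caW_\tau(0)$ form a proper analytic subset of it, which
has codimension at least two in $\caV_\tau$.

The immersions are the complement of a proper analytic subset of the irreducible space $\caV_\tau$, so they form a
connected set. By Theorem \ref{thm:strata} and conjugation, $\caV_\tau$ is non-empty exactly when $|\tau|<k$.
There are $2(n+1)(g-1)-1$ such values in $\frac2{n+1}\Z$.
\end{proof}

\subsection{The image of $\caV$ in $\caR(G)$.}
The calculation behind the calibration also controls the second variation of area, even when $D_1\neq0$.

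\begin{prop}\label{prop:stable}
Every immersion $f$ of Hodge type is strictly stable. Hence every representation close to $\rho$ has an
equivariant minimal immersion close to $f$.
\end{prop}
\begin{proof}
Let $X$ be a section of $U\subset f^{-1}T\CH^n$ supported away from $D_1$, and set $F_t=\exp_f(tX)=[v]$ with
$\g vv=-1$. Then $F_t(x)\in H_x$. By \eqref{eq:df1}, the component of $dF_t$ normal to $H_x$ is
$\g{dv}{f_1}=-\g v{f_0}\theta$, and $|\g v{f_0}|=\cosh(t|X|)$. Split $\omega=\omega_1+\omega'$ at $F_t(x)$ using
$H_x$. Wirtinger's inequality for $\omega_1-\omega'=2\omega_1-\omega$ gives
\[
\Area(F_t)\geq\int_\Sigma\big(2\cosh^2(t|X|)\,v_1-F_t^*\omega\big)
=\Area(f)+2\int_\Sigma\sinh^2(t|X|)\,v_1 .
\]
The second variation of area depends only on the normal component $X^\perp$, and we have shown that it is at
least $4\int|X^\perp|^2v_1$.

Off $D_1$ the bundle $U$ is complementary to the tangent plane of $f$. So $X^\perp$ can be any normal field
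supported away from $D_1$. Such fields are dense in $W^{1,2}$, because points of a surface have zero capacity. The
bound therefore holds for all normal fields, and the Jacobi operator is positive. The last statement follows from
the implicit function theorem.
\end{proof}

\begin{cor}\label{cor:image}
For $n=2$, the image under $R$ of each non-empty $\caV(d_1,d_2)$ has non-empty interior. For $n\geq3$ and
$|\tau|<k$, the image of the set of quasi-Fuchsian embeddings in $\caV_\tau$ has non-empty interior.
\end{cor}
\begin{proof}
For $n=2$ apply Proposition \ref{prop:stable} to the surface of Hodge type given by disjoint divisors $D_1,D_2$.
Nearby representations are irreducible. The nearby immersions are not $\pm$-holomorphic, and they have the same
Toledo invariant and normal Euler number as $f$. So they lie in $\caV(d_1,d_2)$.

For $n\geq3$ we may assume $\tau\geq0$, and we apply the proposition to the surfaces of Theorem \ref{thm:qF}. By
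\eqref{eq:biLip} and Lemma \ref{lem:global}, nearby equivariant immersions are quasi-Fuchsian embeddings.
Irreducibility is an open condition, so this finishes the proof when $\tau>0$.

When $\tau=0$, the representation $\rho$ is Fuchsian with values in $SO_0(2,1)$, and we must approximate it by
irreducible ones. Let $a_i,b_i$ be standard generators of $\pi_1\Sigma$. The fixed space of $\rho(a_1)$ is a
positive definite $\C^{n-1}$ which meets $\C^{2,1}$ in a line. Choose $u\in U(n-1)$ close to the identity, such
that this line is cyclic for $u$, and replace $\rho(b_1)$ by $\rho(b_1)u$. The surface relation still holds,
because $u$ commutes with $\rho(a_1)$.

The elements $\rho(a_2),\rho(b_2)$ generate a Zariski dense subgroup of $SO_0(2,1)$. So an invariant subspace for
the new representation is preserved by $SO_0(2,1)$, and hence by $u$. Either it or its orthogonal complement
contains $\C^{2,1}$, and by the choice of $u$ that subspace is all of $\C^{n,1}$.
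\end{proof}

\begin{thebibliography}{99}

\bibitem{AleC} D.~Alessandrini \& B.~Collier, \emph{The geometry of maximal components of the $PSp(4,\R)$
character variety}, Geom. Topol. 23 (2019).

\bibitem{AnaGG} S.~Anan'in, C.~H.~Grossi \& N.~Gusevskii, \emph{Complex hyperbolic structures on disc bundles over
surfaces}, Int. Math. Res. Not. (2011).

\bibitem{BesCG} G.~Besson, G.~Courtois \& S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement
sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem{BisGK} I.~Biswas, S.~Guin \& P.~Kumar, \emph{Ramification and finiteness of equivariant minimal
surfaces}, arXiv:2610.29263.

\bibitem{BraGG} S.~Bradlow, O.~Garc\'ia-Prada \& P.~Gothen, \emph{Surface group representations and
$U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003).

\bibitem{Bro} S.~Bronstein, \emph{Almost-Fuchsian representations in $PU(2,1)$}, arXiv:2411.16261.

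\bibitem{ColTW} B.~Collier, J.~Toulisse \& R.~Wentworth, \emph{Higgs bundle, isomonodromic leaves and minimal
surfaces}, arXiv:2512.07152.

\bibitem{CooDP} M.~Coornaert, T.~Delzant \& A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes},
Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Cor} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988).

\bibitem{Fil} S.~Filip, \emph{Uniformization of some weight 3 variations of Hodge structure, the Anosov property,
and Lyapunov exponents}, preprint (2021).

\bibitem{GarHS} O.~Garc\'ia-Prada, J.~Heinloth \& A.~Schmitt, \emph{On the motives of moduli of chains and Higgs
bundles}, J. Eur. Math. Soc. 16 (2014).

\bibitem{GolKL} W.~Goldman, M.~Kapovich \& B.~Leeb, \emph{Complex hyperbolic manifolds homotopy equivalent to a
Riemann surface}, Comm. Anal. Geom. 9 (2001).

\bibitem{GuiW} O.~Guichard \& A.~Wienhard, \emph{Anosov representations: domains of discontinuity and
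applications}, Invent. Math. 190 (2012).

\bibitem{Kat} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem{LiZ} Q.~Li \& J.~Zhang, \emph{Non-maximal quasi-isometric $PU_{2,n+1}$-representations via alternating
surfaces in complex pseudo-hyperbolic spaces}, arXiv:2609.24672.

\bibitem{LofM} J.~Loftin \& I.~McIntosh, \emph{Equivariant minimal surfaces in $\CH^2$ and their Higgs bundles},
Asian J. Math. 23 (2019); arXiv:1510.00553.

\bibitem{McI} I.~McIntosh, \emph{On the connected components of the moduli space of equivariant minimal surfaces
in $\CH^2$}, arXiv:2107.03814.

\bibitem{RusT} B.~Russo \& M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. 8 (1999).

\bibitem{Sim} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and
applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

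\bibitem{Web} C.~Webb, \emph{Equivariant minimal surfaces in complex hyperbolic spaces}, PhD thesis, University of
York, 2023.

\bibitem{Xia} E.~Z.~Xia, \emph{The moduli of flat $U(p,1)$ structures on Riemann surfaces}, Geom. Dedicata 97
(2003).

\bibitem{Zha} J.~Zhang, \emph{Non-maximal Anosov representations from surface groups to $SO(2,3)$}, preprint
(2024).

\end{thebibliography}

\end{document}
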